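\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\msc}{m_{\mathrm{sc}}}
\newcommand{\musc}{\mu_{\mathrm{sc}}}
\newcommand{\xx}{{\bf x}}
\newcommand{\tx}{\tilde{\bf x}}
\newcommand{\ww}{{\bf w}}
\newcommand{\uu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\dd}{{\bf d}}
\newcommand{\ee}{{\bf e}}

\title[A direct proof of the local Marchenko-Pastur law]{A Direct Proof of the Local Marchenko-Pastur Law at the Hard Edge}
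\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a square matrix $X_N$ of size $N$ with i.i.d.\ centered subgaussian entries of variance $1/N$. Cacciapuoti, Maltsev and Schlein proved that the eigenvalues of $X_N^*X_N$ follow the Marchenko-Pastur law on intervals containing polylogarithmically many eigenvalues, up to the hard edge. We give a short proof of their theorem. It estimates the Stieltjes transform at a single value of the spectral parameter, with no continuity argument or induction on scales, and its only probabilistic tool is Khintchine's inequality. The main step exchanges entries between two columns to show that the diagonal entries of the resolvent cannot cancel in the trace. The matrix entries need not have a density.
\end{abstract}

\maketitle

\section{Introduction}

Let $X=(x_{ij})$ be an $N\times N$ matrix of i.i.d.\ real or complex random variables. Their law does not depend on $N$ and satisfies
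\begin{equation}\label{e:ass}
\E x_{ij}=0,\qquad \E|x_{ij}|^2=1,\qquad \E e^{\delta_0|x_{ij}|^2}<\infty\quad\text{for some }\delta_0>0 .
\end{equation}
Put $X_N=X/\sqrt N$, write $s_1,\dots,s_N$ for the eigenvalues of $X_N^*X_N$, and let $\NN_I$ count those in an interval $I$. By the theorem of Marchenko and Pastur \cite{MP}, their empirical distribution has the limiting density
\[
\rho(E)=\frac1{2\pi}\sqrt{\frac{4-E}{E}}\;{\bf 1}(0<E\le 4).
\]
This density diverges at the hard edge $E=0$. Away from $E=4$, an interval $[E,E+\eta]$ with $\eta\le E$ should therefore contain a number of eigenvalues of order
\[
M=\frac{N\eta}{\sqrt E}.
\]
Cacciapuoti, Maltsev and Schlein \cite{CMS} showed that $\rho$ predicts this number correctly once $M$ exceeds a power of $\log N$. The purpose of this paper is to give a simpler proof.

\bigskip

The resolvent approach to local laws was developed by Erd\H os, Schlein and Yau for Wigner matrices \cite{ESY1,ESY2} and extended to rectangular covariance matrices in \cite{ESYY}. The hard edge was treated in \cite{CMS} and, independently, in \cite{BYY}. The proof in \cite{CMS} first bounds $\NN_I$ from above. It then estimates separately the number of eigenvalues very close to zero, which is where it needs entries with a bounded density. A dyadic decomposition turns these bounds into the input for the Hanson-Wright inequality. Finally, a continuity argument carries the global law to the desired scale.

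Ajanki, Erd\H os and Kr\"uger \cite{AEK} later obtained a short derivation for $M\ge N^\gamma$, by explaining how to modify the proof of the local semicircle law in \cite{EKYY}. Kafetzopoulos and Maltsev \cite{KM} removed the logarithms, using the method of \cite{CMS2}. These proofs reach small scales by a bootstrap from large ones. So do the streamlined proofs of the weak local law in \cite{BK,Mar} and the recent work \cite{MM}. For Wigner matrices with a regular entry density, von Soosten and Warzel \cite{vSW} replace the bootstrap by stochastic calculus, moving the spectral parameter along a random characteristic. For $\beta$-ensembles, loop equations give direct moment bounds on the self-consistent equation \cite{BMP}. The proof below keeps both the matrix and the spectral parameter fixed, and uses no explicit formula for the law of the eigenvalues. Like \cite{CMS}, it gives a relative error $M^{-1/2}$ up to logarithms, and not the optimal $M^{-1}$ of \cite{BYY,AEK,KM}.

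\bigskip

For $\theta\in\C\setminus[0,\infty)$ consider the Stieltjes transforms
\[
\Delta_N(\theta)=\frac1N\sum_{\alpha=1}^N\frac1{s_\alpha-\theta},\qquad
\Delta(\theta)=\int\frac{\rho(s)\,ds}{s-\theta}.
\]
The usual substitution $\theta=z^2$ (see, e.g., \cite{AEK}) removes the singularity at the hard edge. Throughout, $z=\lambda+iy$ with $y>0$, and
\[
m(z)=z\Delta_N(z^2),\qquad \msc(z)=z\Delta(z^2).
\]
Then $m$ is the Stieltjes transform of the empirical distribution $\mu_N$ of the $2N$ points $\pm\sqrt{s_\alpha}$, and $\msc$ is that of the semicircle law $\musc$ on $[-2,2]$. Both have positive imaginary part, and $\msc+1/\msc+z=0$.

We always assume \eqref{e:ass}. Constants $C,c>0$ may change from line to line. They depend only on the law of the entries and, where these occur, on the parameters $\kappa$ and $b$. Our first theorem says that $m$ nearly solves the equation of $\msc$ wherever $Ny$ is large.

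\begin{theorem}\label{t:eq}
For every $N$, every $z$ with $y>0$ and every $0<\eps\le1$,
\[
\PP\left(\left|m(z)+\frac1{m(z)}+z\right|>\eps\right)\le CN^3e^{-c\eps\sqrt{Ny}} .
\]
\end{theorem}

The proof is in Section \ref{s:eq}. As usual, one writes $m$ as the average of diagonal resolvent entries $g_k=-1/(z+q_k)$, where the quadratic forms $q_k$ are close to $m$. This gives the equation unless $z+m$ is nearly zero. In that case all the $g_k$ are large and they cancel in the average. The continuity argument serves to exclude this possibility. We exclude it by comparing the $g_k$ with each other, which gives $N^{-1}\sum_k|g_k|\le2|m|$. We have not found this step in the literature.

The local law follows in a few lines, in Section \ref{s:sti}.

\begin{theorem}\label{t:sti}
Fix $0<\kappa<1$, and let $\theta=E+i\eta$ with $E\le4-\kappa$ and $0<\eta<\kappa E$. For $0<\eps\le1$,
\begin{equation}\label{e:sti}
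\PP\left(|\Delta_N(\theta)-\Delta(\theta)|\ge\frac{\eps}{\sqrt E}\right)\le CN^3e^{-c\eps\sqrt M}.
\end{equation}
In particular, if $M\ge(\log N)^b$ with $b>2$, this probability is at most $e^{-c\eps\sqrt M/2}$ for all $N\ge N_0(\eps)$, uniformly in $\theta$.
\end{theorem}

This contains \cite[Theorem 2]{CMS}, which gives the bound $e^{-c\eps\sqrt M}+e^{-c(\log N)^{b/4}}$ for $b>4$, when the real and imaginary parts of the entries are i.i.d.\ with a bounded density. Remark \ref{r:unif} gives a version in which $N_0$ does not depend on $\eps$.

The passage to eigenvalue counts and eigenvectors is standard. We include it, in Sections \ref{s:count} and \ref{s:del}, to recover Theorems 3 and 4 of \cite{CMS} as well.

\begin{theorem}\label{t:count}
Let $\kappa,E,\eta$ be as in Theorem \ref{t:sti}, let $I=[E,E+\eta]$, and suppose that $M\ge(\log N)^b$ with $b>4$. For large $N$ and all $0<\eps\le1$,
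\[
\PP\left(\left|\frac{\NN_I}{N\eta}-\frac1\eta\int_I\rho(s)\,ds\right|\ge\frac\eps{\sqrt E}\right)\le Ce^{-c\eps^2\sqrt M}.
\]
\end{theorem}

\begin{theorem}[Delocalization]\label{t:del}
Fix $b>2$. For large $N$, with probability at least $1-e^{-c(\log N)^{b/2}}$, every unit eigenvector $\uu$ of $X_N^*X_N$ with eigenvalue in $[0,4]$ satisfies $\|\uu\|_\infty<7(\log N)^{b/2}/\sqrt N$.
\end{theorem}

The upper bound on $\NN_I$ in \cite[Theorem 1]{CMS} is no longer an ingredient. It comes out as a by-product in Remark \ref{r:upper}.

\section{Definitions and preliminary results}

\subsection{Formulas for $m$}

Fix $z$. For $s\ge0$ let
\begin{equation}\label{e:f}
f(s)=\frac z{s-z^2}=\frac12\left(\frac1{\sqrt s-z}+\frac1{-\sqrt s-z}\right).
\end{equation}
Convexity of $|\cdot|^2$ gives $|f|^2\le\Im f/y$. Hence, for any square matrix $W$, the normal matrix $A=f(WW^*)$ satisfies
\begin{equation}\label{e:ward}
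\|A\ww\|^2\le\frac{\Im(\ww^*A\ww)}y\quad(\ww\in\C^N),\qquad \Tr A^*A\le\frac{\Im\Tr A}y .
\end{equation}

Let $\ww_k$ be the $k$-th column of $X_N$. Let $W_k$ be $X_N$ with this column set to zero, and for $l\ne k$ let $W_{kl}$ be $X_N$ with columns $k$ and $l$ set to zero. Put $B_k=f(W_kW_k^*)$, $B_{kl}=f(W_{kl}W_{kl}^*)$, and
\begin{align*}
g_k&=f(X_N^*X_N)_{kk},& q_k&=\ww_k^*B_k\ww_k,\\
g_l^{(k)}&=f(W_k^*W_k)_{ll},& q_l^{(k)}&=\ww_l^*B_{kl}\ww_l .
\end{align*}
We also allow $l=k$ in $g_l^{(k)}$. All these numbers have nonnegative imaginary part. Since $WW^*$ and $W^*W$ have the same eigenvalues when $W$ is square,
\[
m=\frac1N\Tr f(X_NX_N^*)=\frac1N\sum_kg_k,\qquad m^{(k)}:=\frac1N\Tr B_k=\frac1N\sum_lg_l^{(k)} .
\]
The following facts are standard.

\begin{lemma}\label{l:id}
For $k\ne l$,
\[
g_k=-\frac1{z+q_k},\qquad g_l^{(k)}=-\frac1{z+q_l^{(k)}},\qquad g_k\,g_l^{(k)}=g_l\,g_k^{(l)},\qquad |m-m^{(k)}|\le\frac1{Ny}.
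\]
\end{lemma}

\begin{proof}
Let $D,D_k,D_{kl}$ denote $\det(W^*W-z^2)=\det(WW^*-z^2)$ for $W=X_N,W_k,W_{kl}$. The $(k,k)$ cofactor of $X_N^*X_N-z^2$ is $-D_k/z^2$, so $g_k=-D_k/(zD)$ by Cramer's rule. Since $X_NX_N^*=W_kW_k^*+\ww_k\ww_k^*$, we also have $D/D_k=1+q_k/z$. This proves the first identity. The same computation for $W_k$ proves the second, and shows that $g_kg_l^{(k)}=D_{kl}/(z^2D)$ is symmetric in $k$ and $l$. Finally, the Sherman-Morrison formula reads $f(X_NX_N^*)-B_k=g_kB_k\ww_k\ww_k^*B_k$. Taking the trace, and using normality and \eqref{e:ward},
\[
N|m-m^{(k)}|\le|g_k|\,\|B_k\ww_k\|^2\le\frac{\Im q_k}{y\,|z+q_k|}\le\frac1y .\qedhere
\]
\end{proof}

\subsection{Properties of $\msc$}

We use the familiar stability of the quadratic equation in the following form.

\begin{lemma}\label{l:stab}
We have $|\msc|\le1$ and
\[
|m-\msc|\le\frac{|m^2+zm+1|}{\max\big\{y,\sqrt{(1-\lambda^2/4)_+}\big\}} .
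\]
\end{lemma}

\begin{proof}
Write $z+\msc=-1/\msc=re^{i\phi}$ with $0<\phi<\pi$. Then $y=(r-1/r)\sin\phi$ and $\lambda=(r+1/r)\cos\phi$. Thus $r>1$ and $|\cos\phi|\le|\lambda|/2$, so $r\sin\phi$ is at least the denominator above. Now use $m^2+zm+1=(m-\msc)(m+z+\msc)$ and $\Im(m+z+\msc)\ge r\sin\phi$.
\end{proof}

\subsection{Self-normalized bounds for quadratic forms}

The next lemma is our only probabilistic input. The right side of \eqref{e:two} contains the actual lengths of $A\xx$ and $A\tx$, rather than their expected sizes, and this is what makes the comparison of $g_k$ with $g_l$ possible. The proof uses the classical random-sign argument for self-normalized sums \cite{Ef}. Related bounds for quadratic forms, involving $\|A\xx\|$ and the largest coordinate of $\xx$, appear in \cite{KZ}.

\begin{lemma}\label{l:swap}
Let $\xx,\tx$ be independent copies of a column of $X$, let $A$ be a deterministic normal matrix, and let $t>0$. Each of the inequalities
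\begin{align}
|\xx^*A\xx-\tx^*A\tx|&\le t\big(\|A\xx\|+\|A\tx\|\big),\label{e:two}\\
|\xx^*A\xx-\Tr A|&\le t\big(\|A\xx\|+\sqrt{\Tr A^*A}\big)\label{e:one}
\end{align}
fails with probability at most $CNe^{-ct}$.
\end{lemma}

\begin{proof}
Let $\xi$ be the least $t\ge0$ for which \eqref{e:two} holds. With $\vv=\xx+\tx$ and $\dd=\xx-\tx$,
\[
\xx^*A\xx-\tx^*A\tx=\tfrac12\big(\dd^*A\vv+\overline{\dd^*A^*\vv}\big),\qquad \|A^*\vv\|=\|A\vv\|\le\|A\xx\|+\|A\tx\| .
\]
Hence $\xi\le\frac12(|\dd^*\ee_1|+|\dd^*\ee_2|)$, where $\ee_1,\ee_2$ are the unit vectors along $A\vv$ and $A^*\vv$ (or zero if $A\vv=0$).

Exchanging the $i$-th coordinates of $\xx$ and $\tx$ preserves their joint law, fixes $\vv$, and changes the sign of $d_i$. So the law of $(\vv,\dd)$ is unchanged if we multiply the $d_i$ by independent uniform signs $\sigma_i$. Khintchine's inequality states that $\E|\sum_i\sigma_ia_i|^p\le(Cp\sum_i|a_i|^2)^{p/2}$ for $a_i\in\C$ and $p\ge2$. We apply it conditionally on $(\vv,\dd)$. Since $\E|d_i|^p\le(Cp)^{p/2}$ by \eqref{e:ass}, we obtain
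\[
\E\xi^p\le(Cp)^{p/2}\,\E\max_i|d_i|^p\le N(Cp)^p .
\]
Markov's inequality with $p=t/(eC)$ gives $\PP(\xi>t)\le Ne^{-ct}$ for $t\ge2eC$. For smaller $t$ the claim is trivial.

For \eqref{e:one}, let $\tilde\E$ denote expectation over $\tx$, and put $\zeta=(\tilde\E\xi^2)^{1/2}$. By Cauchy-Schwarz,
\[
|\xx^*A\xx-\Tr A|\le\tilde\E\big[\xi\,(\|A\xx\|+\|A\tx\|)\big]\le\zeta\big(\|A\xx\|+\sqrt{\Tr A^*A}\big).
\]
Since $\E\zeta^p\le\E\xi^p$ for $p\ge2$, the same tail bound holds for $\zeta$.
\end{proof}

\section{The self-consistent equation: Proof of Theorem \ref{t:eq}}\label{s:eq}

Put $\delta=\eps/8\le1/8$. We may assume $Ny\delta^2\ge1$, since otherwise the claim is trivial. Let $\Xi(z,\delta)$ be the event that, for all $k$ and all $l\ne k$,
\begin{align}
|q_k-m^{(k)}|&\le\delta\Big(\sqrt{\Im q_k}+\sqrt{\Im m^{(k)}}\Big),\label{e:good1}\\
|q_k^{(l)}-q_l^{(k)}|&\le\delta\Big(\sqrt{\Im q_k^{(l)}}+\sqrt{\Im q_l^{(k)}}\Big).\label{e:good2}
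\end{align}
The matrix $B_k$ is independent of $\ww_k$, and $B_{kl}$ is independent of $(\ww_k,\ww_l)$. We can therefore apply \eqref{e:one} with $A=B_k$ and \eqref{e:two} with $A=B_{kl}$, taking $\xx=\sqrt N\ww_k$, $\tx=\sqrt N\ww_l$ and $t=\delta\sqrt{Ny}$. By \eqref{e:ward} and a union bound,
\begin{equation}\label{e:prob}
\PP\big(\Xi(z,\delta)^c\big)\le CN^3e^{-c\delta\sqrt{Ny}} .
\end{equation}
The rest of the proof is deterministic and takes place on $\Xi(z,\delta)$.

\medskip
\noindent\emph{Step 1: each $q_k$ is close to $m$.} Taking imaginary parts in \eqref{e:good1} and in the bound $|m-m^{(k)}|\le\delta^2$ of Lemma \ref{l:id}, we find
\[
\Big|\sqrt{\Im q_k}-\sqrt{\Im m^{(k)}}\Big|\le\delta,\qquad \Big|\sqrt{\Im m^{(k)}}-\sqrt{\Im m}\Big|\le\delta .
\]
If $\Im m>2$, then $\Im q_k>1$ and $|g_k|<1$ for every $k$, so that $|m|<1$, a contradiction. Therefore
\begin{equation}\label{e:step1}
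\Im m\le2,\qquad \sqrt{\Im m^{(k)}}\le2,\qquad |q_k-m|\le\delta(2\sqrt2+3\delta)+\delta^2\le4\delta .
\end{equation}

\medskip
\noindent\emph{Step 2: the $g_k$ do not cancel.} Let $P=g_kg_l^{(k)}=g_lg_k^{(l)}$. By Lemma \ref{l:id},
\[
g_k-g_l=\frac P{g_l^{(k)}}-\frac P{g_k^{(l)}}=P\big(q_k^{(l)}-q_l^{(k)}\big),
\qquad
\Im g_l^{(k)}=|g_l^{(k)}|^2\big(y+\Im q_l^{(k)}\big).
\]
Multiply \eqref{e:good2} by $|P|$, using one expression for $P$ in each term on the right. This gives
\begin{equation}\label{e:pair}
|g_k-g_l|\le\delta\Big(|g_l|\sqrt{\Im g_k^{(l)}}+|g_k|\sqrt{\Im g_l^{(k)}}\Big).
\end{equation}
By Cauchy-Schwarz and \eqref{e:step1}, $N^{-1}\sum_l(\Im g_l^{(k)})^{1/2}\le(\Im m^{(k)})^{1/2}\le2$. Put $\Gamma=N^{-1}\sum_k|g_k|$ and sum \eqref{e:pair} over $k\ne l$:
\[
\Gamma-|m|\le\frac1N\sum_k|g_k-m|\le\frac1{N^2}\sum_{k\ne l}|g_k-g_l|\le4\delta\,\Gamma\le\frac\Gamma2 .
\]
Hence $\Gamma\le2|m|$.

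\medskip
\noindent\emph{Step 3: the equation.} Averaging the identity $1+(z+m)g_k=g_k(m-q_k)$ over $k$ gives
\begin{equation}\label{e:avg}
|m^2+zm+1|\le\frac1N\sum_k|g_k|\,|m-q_k|\le4\delta\,\Gamma\le8\delta\,|m| .
\end{equation}
Dividing by $|m|$ proves Theorem \ref{t:eq}. \qed

\medskip

We record two consequences. First, $|m+1/m+z|\le1$ implies
\begin{equation}\label{e:mbound}
|m|\le|z|+2 .
\end{equation}
Second, on $\Xi(z,\delta)$ we have $|z+q_k|\ge1/|m|-12\delta$, by \eqref{e:step1} and \eqref{e:avg}. Thus, if $|z|\le3$ and $Ny\ge120^2$,
\begin{equation}\label{e:gbound}
\max_k|g_k|\le10\qquad\text{on }\Xi(z,1/120).
\end{equation}

\section{Convergence of $\Delta_N$: Proof of Theorem \ref{t:sti}}\label{s:sti}

Write $\theta=z^2$ with $\lambda,y>0$, so that $\lambda^2=E+y^2$ and $2\lambda y=\eta$. Then $y\le\eta/(2\sqrt E)\le\kappa\sqrt E/2$, and hence
\[
\lambda^2\le E\Big(1+\frac{\kappa^2}4\Big)\le4-\kappa\Big(1-\frac\kappa2\Big)^2\le4-\frac\kappa4,\qquad Ny\ge\frac M3,\qquad \sqrt E\le|z|\le3 .
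\]
By Lemma \ref{l:stab},
\begin{equation}\label{e:red}
\sqrt E\,|\Delta_N(\theta)-\Delta(\theta)|\le|m-\msc|\le\frac4{\sqrt\kappa}\,|m^2+zm+1| .
\end{equation}
If $|m+1/m+z|\le\sqrt\kappa\,\eps/21$, then $|m|\le5$ by \eqref{e:mbound}, and the right side of \eqref{e:red} is less than $\eps$. So Theorem \ref{t:eq} gives \eqref{e:sti}. If $M\ge(\log N)^b$ with $b>2$, then $\sqrt M/\log N\to\infty$, and half of the exponent absorbs the factor $CN^3$. \qed

\begin{remark}\label{r:unif}
The last step works uniformly for $\eps\ge C\log N/\sqrt M$. In the model of \cite{CMS} one can also treat smaller $\eps$. This remark, which is not used elsewhere, relies on the Hanson-Wright inequality in the form
\[
\PP\big(|\xx^*A\xx-\Tr A|>t\sqrt{\Tr A^*A}\big)\le Ce^{-ct},
\]
valid for every deterministic $A$ and $t>0$ when the real and imaginary parts of the entries are i.i.d.\ \cite[Prop.~4.5]{ESY2}. Let $\chi$ be the average over $k$ of $N|q_k-m^{(k)}|/\sqrt{\Tr B_k^*B_k}$. By convexity, $\E e^{c\chi}\le C$. Suppose that $M\ge(\log N)^b$ with $b>2$. On $\Xi(z,1/120)$, the first inequality of \eqref{e:avg}, together with \eqref{e:gbound}, \eqref{e:ward} and \eqref{e:step1}, gives $|m^2+zm+1|\le10(2\chi+1)/\sqrt{Ny}$. By \eqref{e:red} and \eqref{e:prob}, the probability in \eqref{e:sti} is at most
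\[
Ce^{-c\eps\sqrt M}+e^{-c(\log N)^{b/2}}
\]
for all $\eps>0$ and $N\ge N_0$, with $N_0$ independent of $\eps$.
\end{remark}

\section{Counting eigenvalues: Proof of Theorem \ref{t:count}}\label{s:count}

We use a version of Pleijel's inversion formula \cite{Pl}, which serves the same purpose in \cite{KM}.

\begin{lemma}\label{l:pl}
Let $\mu$ be a probability measure on $\R$ with Stieltjes transform $m_\mu$. For $J=[\lambda_1,\lambda_2]$ and $h>0$,
\[
\Big|\mu(J)-\frac1\pi\int_J\Im m_\mu(\lambda+ih)\,d\lambda\Big|\le h\,|m_\mu(\lambda_1+ih)|+h\,|m_\mu(\lambda_2+ih)| .
\]
\end{lemma}

\begin{proof}
For real $s,\lambda$, define $\phi\in(0,\pi)$ by $\cot\phi=(s-\lambda)/h$. Then $h/(s-\lambda-ih)=e^{i\phi}\sin\phi$ and $\phi=\int_{-\infty}^\lambda\Im(s-a-ih)^{-1}da$. For $\phi\le\pi/2$, the inequality $\sin\phi\ge\phi\cos\phi$ gives $0\le\phi-\sin\phi\cos\phi\le\phi\sin^2\phi$. Using also the reflection $\phi\mapsto\pi-\phi$, we get
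\[
|\phi-\pi{\bf 1}(s\le\lambda)-\sin\phi\cos\phi|\le\tfrac\pi2\sin^2\phi,
\]
and the same with ${\bf 1}(s<\lambda)$. Integrate against $\mu(ds)$. Both $\mu((-\infty,\lambda])$ and $\mu((-\infty,\lambda))$ then differ from $\pi^{-1}\int_{-\infty}^\lambda\Im m_\mu(a+ih)\,da$ by at most $(\frac1\pi+\frac12)h|m_\mu(\lambda+ih)|$. Subtracting the estimates at $\lambda_2$ and $\lambda_1$ proves the lemma.
\end{proof}

Take $J=[\lambda_1,\lambda_2]=[\sqrt E,\sqrt{E+\eta}]\subset[0,3]$. Its length $\ell$ satisfies $\ell\le1$ and $M/3\le N\ell\le M/2$. Moreover $\NN_I=2N\mu_N(J)$ and $\int_I\rho=2\musc(J)$. After rescaling $\eps$ by a constant, it therefore suffices to prove that
\begin{equation}\label{e:goal}
|\mu_N(J)-\musc(J)|\le C\eps\ell
\end{equation}
outside an event of probability $Ce^{-c\eps^2\sqrt M}$. We may assume $\eps\ge M^{-1/4}$, as the claim is trivial otherwise.

Let $1\le t\le\sqrt N$. Outside an event of probability $CN^{11}e^{-ct}$,
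\begin{equation}\label{e:sim}
|m^2+zm+1|\le\frac{Ct}{\sqrt{Ny}}\qquad\text{for all }0\le\lambda\le3,\quad\frac{t^2}N\le y\le1 .
\end{equation}
Indeed, Theorem \ref{t:eq} and \eqref{e:mbound} give this on an $N^{-4}$-net of the rectangle with $CN^8$ points. The bound extends to the whole rectangle because $|m|\le N$ and $|m'|\le N^2$ there. Note that \eqref{e:sim} implies $|m|\le C$ on the rectangle.

Put $h=\eps\ell$, and let $\gamma$ be the polygonal path through $\lambda_1+ih$, $\lambda_1+i\ell$, $\lambda_2+i\ell$, $\lambda_2+ih$. If \eqref{e:sim} holds with $t^2\le Nh$, then Lemma \ref{l:pl} and Cauchy's theorem give
\[
|\mu_N(J)-\musc(J)|\le Ch+\int_\gamma|m-\msc|\,|dz| .
\]
We estimate the integral by Lemma \ref{l:stab}. There are two cases, because the hypotheses allow a long interval $I$ to reach past the point $4$.

If $E+\eta\le4-\kappa/2$, take $t=\eps\sqrt{N\ell}\ge cM^{1/4}$. On $\gamma$ we have $|m-\msc|\le Ct/\sqrt{Ny}$, so the integral is at most $Ct\sqrt{\ell/N}=C\eps\ell$.

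Otherwise $\eta>\kappa/2$, and so $\ell\ge c$. Take $t=\eps\sqrt{Nh}\ge cN^{1/8}$. On $\gamma$ we have $|m-\msc|\le Ct/\sqrt{Ny^3}$, so the integral is at most $Ct/\sqrt{Nh}=C\eps\le C\eps\ell$.

In both cases $t^2\le Nh$, so \eqref{e:goal} holds. In both cases we also have $t\ge c\eps^2\sqrt M$ and, since $b>4$, $t/\log N\to\infty$ uniformly in $\eps$. Thus $CN^{11}e^{-ct}\le Ce^{-c\eps^2\sqrt M}$ for large $N$, with a smaller $c$. \qed

\section{Eigenvectors: Proof of Theorem \ref{t:del}}\label{s:del}

We bound the eigenvectors by the diagonal resolvent entries in the usual way (see, e.g., \cite{BK}). By \eqref{e:f},
\begin{equation}\label{e:low}
\Im f(s)\ge\frac1{4y}\qquad\text{if }|\sqrt s-\lambda|\le y .
\end{equation}
Let $y=(\log N)^b/N$. By \eqref{e:prob}, the events $\Xi(\lambda+iy,1/120)$ with $\lambda\in y\mathbb Z\cap[0,2]$ all hold outside an event of probability $CN^4e^{-c(\log N)^{b/2}}$. Since $b>2$, the factor $CN^4$ can be absorbed. If $\uu$ is a unit eigenvector with eigenvalue $s\in[0,4]$, choose such a $\lambda$ with $|\sqrt s-\lambda|\le y$. The spectral theorem, \eqref{e:low} and \eqref{e:gbound} give $|\uu(k)|^2\le4y\Im g_k\le40y$ for every $k$. \qed

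\begin{remark}\label{r:upper}
Let $I=[E,E+\eta]$ be any interval with $E>0$ and $M\ge(\log N)^b$, $b>2$. For $K\ge5$, take $\lambda=\sqrt E$ and $y=KM/(9N)$. Then \eqref{e:low} applies to every $s\in I$. On $\Xi(z,1/8)$, Step 1 of Section \ref{s:eq} gives $\NN_I\le4Ny\Im m\le8Ny<KM$. Hence $\PP(\NN_I\ge KM)\le e^{-c\sqrt{KM}}$ for large $N$, which is \cite[Theorem 1]{CMS}.
\end{remark}

\end{document}
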